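\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diag}{{\rm diag}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}

\begin{document}

\title[Bernoullicity of lopsided actions]{A Short Proof of Bernoullicity for Lopsided Principal Algebraic Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Liu that the homoclinic map of a positively row lopsided matrix over an integral group ring is almost everywhere one-to-one, so that the associated algebraic action is Bernoulli. The proof also covers positively column lopsided matrices, a case which they left open.
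\end{abstract}

\maketitle

\section{Introduction} \label{S-intro}

An {\it algebraic action} of a countably infinite group $\Gamma$ is an action by continuous automorphisms of a compact metrizable abelian group $X$. It leaves the Haar probability measure $\mu_X$ invariant \cite{Halmos43}, and one may ask when $\Gamma\curvearrowright (X,\mu_X)$ is isomorphic to a Bernoulli shift.

For $\Gamma=\Zb$ this happens exactly when the action is ergodic \cite{Lind77, MT78}, and for $\Gamma=\Zb^d$ exactly when it has completely positive entropy \cite{RS95}. For amenable groups the Ornstein--Weiss theory \cite{OW87} is available. Beyond them, even a factor of a Bernoulli shift can fail to be Bernoulli \cite{Popa06, PS07}, and so one looks for explicit isomorphisms.

Lind and Schmidt \cite{LS22} found one for the principal action $\Gamma\curvearrowright X_f$ defined by $f=M-a-b\in\Zb\Gamma$, where $M\ge 3$ and $a\neq b$ are both sent to $1$ by a homomorphism $\Gamma\to\Zb$. Their isomorphism is the homoclinic map $\phi_f:\{0,\dots,M-1\}^\Gamma\to X_f$. Hayes \cite{Hayes21} proved that $\phi_f$ carries the uniform product measure to Haar measure for every positively lopsided $f\in\Zb\Gamma$. Both papers conjectured injectivity almost everywhere for wider classes of $f$.

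Li and Liu \cite{LL} proved these conjectures for lopsided $f$. They worked with matrices $f\in M_n(\Zb\Gamma)$, for which lopsidedness has a row version and a column version, and the digits form a box $S_f\subseteq\Zb^n$ (Definition~\ref{D-lopsided}). Their main result \cite[Theorem 1.1]{LL} is the row case of the following theorem. The column case is stated there as an open question.

\begin{theorem} \label{T-injective}
Suppose that $\Gamma$ is a countably infinite group, that $f\in M_n(\Zb\Gamma)$ is positively row lopsided or positively column lopsided, and that $\nu$ is a probability measure on $S_f$ whose $n$ marginals are uniform. Then
$$\nu^\Gamma\big(\{y\in S_f^\Gamma: |\phi_f^{-1}(\phi_f(y))\cap S_f^\Gamma|>1\}\big)=0.$$
Consequently $\phi_f$ is an isomorphism from $\Gamma\curvearrowright(S_f^\Gamma,\nu^\Gamma)$ to $\Gamma\curvearrowright(X_f,(\phi_f)_*\nu^\Gamma)$.
\end{theorem}

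Our purpose is to give a short proof. Two points in one fiber of $\phi_f$ differ by $cf^*$ for a bounded integer array $c$, which we regard as an array of carries. The proof in \cite{LL} follows the coordinates at which $|c|$ is maximal. It splits into cases according to the size of the maximum, its sign, the digit at that coordinate, and the set of neighbors at which the maximum recurs, and then recombines the cases by a counting argument \cite[Lemmas 4.5--4.7]{LL}. We replace all of this by one quantity, the diameter of the set of possible carries at a coordinate. An outgoing carry is the integer part of a digit plus the incoming carries, divided by the base. By Hermite's identity, averaging over the digit removes the integer part. The expected diameters therefore satisfy a linear inequality (Lemma~\ref{L-key}), and either kind of lopsidedness forces them to vanish.

Several ingredients come from earlier work. The passage to $c$ is used in \cite{LS22}, whose proof adapts one of Einsiedler and Schmidt \cite{ES97}. From \cite{LL} we take the normalization of $f$, the restriction to cones in $\Gamma$ as a source of independence, and the plan of bounding a quantity by a fraction of itself. Tracking all possible values at a site is the idea behind bounding chains in perfect sampling \cite{Huber04}.

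Two continuous actions with invariant probability measures are {\it almost topologically conjugate} if they have invariant residual conull Borel subsets between which there is an equivariant measure-preserving homeomorphism. Together with Hayes' result, Theorem~\ref{T-injective} gives two corollaries, whose row cases are \cite[Corollaries 1.2 and 1.3]{LL}.

\begin{corollary} \label{C-Bernoulli}
If $f\in M_n(\Zb\Gamma)$ is positively row or column lopsided and $\nu$ is uniform on $S_f$, then $\phi_f$ is an almost topological conjugacy from $\Gamma\curvearrowright(S_f^\Gamma,\nu^\Gamma)$ to $\Gamma\curvearrowright(X_f,\mu_{X_f})$. In particular the latter action is Bernoulli.
\end{corollary}

\begin{corollary} \label{C-almost}
If each of $f\in M_n(\Zb\Gamma)$ and $h\in M_m(\Zb\Gamma)$ is positively row or column lopsided and $|S_f|=|S_h|$, then the actions on $(X_f,\mu_{X_f})$ and $(X_h,\mu_{X_h})$ are almost topologically conjugate.
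\end{corollary}

The part of Hayes' conjecture in which $f$ has only an $\ell^2$ formal inverse is not addressed here.

Sections~\ref{S-prelim} and \ref{S-lopsided} fix notation and definitions. Theorem~\ref{T-injective} is proved in Section~\ref{S-Bernoulli}. Section~\ref{S-Haar}, which is needed only for the corollaries, identifies the image of the uniform measure. No result of the papers cited above is used in the proofs.

\section{Preliminaries} \label{S-prelim}

We fix a countably infinite group $\Gamma$ with identity $e$, and put $[n]=\{1,\dots,n\}$.

\subsection{Group algebras}

The ring $\Zb\Gamma$ lies in the Banach algebra $\ell^1_\Rb(\Gamma)$, with product $(gh)_s=\sum_{t}g_th_{t^{-1}s}$ and involution $(h^*)_s=h_{s^{-1}}$. The entries of a matrix $h\in M_n(\ell^1_\Rb(\Gamma))$ are written $h^{(km)}$, and $(h^*)^{(km)}=(h^{(mk)})^*$.

A function $x$ on $\Gamma\times[n]$ is viewed as a row of $n$ functions on $\Gamma$, and $x_s$ stands for $(x_{s,1},\dots,x_{s,n})$. Matrices act on the right, so that
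\begin{equation} \label{E-product}
(xh^*)_{s,k}=\sum_{m\in[n]}\sum_{a\in\Gamma}h^{(km)}_a\,x_{sa,m}.
\end{equation}
This makes sense for bounded real $x$ and $h\in M_n(\ell^1_\Rb(\Gamma))$, and also for $\Rb/\Zb$-valued $x$ and $h\in M_n(\Zb\Gamma)$. It commutes with the shift action $(tx)_s=x_{t^{-1}s}$ of $\Gamma$.

\subsection{Algebraic actions}

For $f\in M_n(\Zb\Gamma)$, the shift acts on the compact group
$$X_f=\{x\in(\Rb/\Zb)^{\Gamma\times[n]}: xf^*=0\}.$$
The pairing $\langle x,h\rangle=\sum_{s,k}x_{s,k}h_{s,k}$ identifies the Pontryagin dual of $X_f$ with $(\Zb\Gamma)^n/(\Zb\Gamma)^nf$. When $f$ is invertible in $M_n(\ell^1_\Rb(\Gamma))$, the {\it homoclinic map} sends a bounded $y\in\Zb^{\Gamma\times[n]}$ to
$$\phi_f(y)=y(f^*)^{-1} \bmod \Zb\ \in X_f.$$
It is equivariant, and it is continuous on $S^\Gamma$ for every finite $S\subseteq\Zb^n$.

\subsection{Right-invariant partial order}

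Right-invariant partial orders on $\Gamma$ correspond to (possibly empty) semigroups $P\subseteq\Gamma\setminus\{e\}$, by the rule that $s<t$ when $ts^{-1}\in P$. We work directly with $P$ and write $\bar P=P\cup\{e\}$. Note that $a\bar P\subseteq P$ for $a\in P$.

\section{Lopsided matrices} \label{S-lopsided}

The following notions are those of \cite[Section 3]{LL}.

\begin{definition} \label{D-lopsided}
Consider $f=M-g\in M_n(\Zb\Gamma)$, where $M=\diag(M_1s_1,\dots,M_ns_n)$ with $M_k\in\Zb$ and $s_k\in\Gamma\setminus\supp(g^{(kk)})$. We call $f$
\begin{itemize}
\item {\it row lopsided} if $|M_k|>\sum_{m}\|g^{(km)}\|_1$ for all $k\in[n]$;
\item {\it column lopsided} if $|M_m|>\sum_{k}\|g^{(km)}\|_1$ for all $m\in[n]$.
\end{itemize}
In either case we add the word {\it positively} if some semigroup $P\subseteq\Gamma\setminus\{e\}$ contains $\supp(g^{(km)}s_m^{-1})$ for all $k,m\in[n]$. The digit set of $f$ is $S_f=\prod_{k\in[n]}\{0,\dots,|M_k|-1\}$.
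\end{definition}

Let $Q$ be the nonnegative $n\times n$ matrix with entries
$$Q_{km}=\|g^{(km)}\|_1/|M_k|.$$

\begin{lemma} \label{L-invertible}
If $f$ is row or column lopsided, then $\sum_{l\ge0}Q^l$ converges, and $f$ has the inverse $\sum_{l\ge0}(M^{-1}g)^lM^{-1}$ in $M_n(\ell^1_\Rb(\Gamma))$.
\end{lemma}

\begin{proof}
In the row case, all row sums of $Q$ are less than $1$. In the column case, all column sums of $DQD^{-1}$ are less than $1$, where $D=\diag(|M_1|,\dots,|M_n|)$. Either way $Q$ has spectral radius less than $1$. The $(k,m)$ entry of $(M^{-1}g)^l$ has norm at most $(Q^l)_{km}$, so the Neumann series for the inverse of $f=M(I_n-M^{-1}g)$ converges.
\end{proof}

\begin{example}
For distinct $a,b$ in a semigroup $P\subseteq\Gamma\setminus\{e\}$, the matrix
$$f=\begin{bmatrix}3-a&4a-b\\ b&7+a\end{bmatrix}$$
is positively column lopsided but not row lopsided. By Corollary~\ref{C-Bernoulli}, it defines a Bernoulli action with $21$ equally likely symbols.
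\end{example}

\section{Bernoullicity} \label{S-Bernoulli}

The mechanism behind Theorem~\ref{T-injective} can be seen in decimal expansions.

\begin{example}
Take $\Gamma=\Zb$ with generator $a$, and $f=10-a$. Then $\phi_f(y)_s=0.y_sy_{s+1}\dots \bmod \Zb$. The array $y-cf^*$ consists of decimal digits exactly when $c_s=\lfloor(y_s+c_{s+1})/10\rfloor$ for all $s$, which is the usual rule for carrying. If the incoming carry $c_{s+1}$ is known to lie between integers $\alpha\le\beta$, and $y_s$ is a uniformly random digit, then $c_s$ is confined to an interval of expected length $(\beta-\alpha)/10$.
\end{example}

Now let $f$ and $\nu$ be as in Theorem~\ref{T-injective}. We first normalize $f$. The matrix $u=\diag(\sgn(M_1)s_1,\dots,\sgn(M_n)s_n)$ has inverse $u^*$, and $f'=fu^*$ equals $\diag(|M_1|,\dots,|M_n|)-gu^*$. The entries of $gu^*$ are supported in $P$ and have the same norms as those of $g$. Since $f^*=u^*(f')^*$, the map $x\mapsto xu$ is an equivariant isomorphism of compact groups $X_{f'}\to X_f$, and $\phi_f(y)=\phi_{f'}(y)u$. Replacing $f$ by $f'$, we assume for the rest of the paper that
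$$M=\diag(M_1,\dots,M_n),\qquad M_k\ge1,\qquad \supp(g^{(km)})\subseteq P.$$

Put $Y=S_f^\Gamma$, let $\phi$ be the restriction of $\phi_f$ to $Y$, and write $\Eb$ for integration against $\nu^\Gamma$. As $(f^*)^{-1}$ is summable, there is an integer $N$ with $\|(y-y')(f^*)^{-1}\|_\infty\le N$ for all $y,y'\in Y$. Put $W=\{-N,\dots,N\}^{\Gamma\times[n]}$, and for $F\subseteq\Gamma$ and $y\in Y$ define
$$C_F(y)=\{c\in W: (y-cf^*)_t\in S_f \text{ for all } t\in F\}.$$
This set contains $0$, depends only on $y|_F$, and shrinks as $F$ grows. Two points $y,y'\in Y$ have the same image exactly when $c=(y-y')(f^*)^{-1}$ is integer-valued. Thus $c\mapsto y-cf^*$ is a bijection from $C_\Gamma(y)$ to $\phi^{-1}(\phi(y))$, and the exceptional set in Theorem~\ref{T-injective} is
$$B=\{y\in Y: C_\Gamma(y)\neq\{0\}\}.$$

If $\xi:W\to\Zb$ is continuous and $j\in\Zb$, then $\{y: j\in\xi(C_F(y))\}$ is compact, being the projection of a closed subset of $Y\times W$. Hence $B$ is $\sigma$-compact, and the maximum and minimum of $\xi$ on $C_F(y)$ are Borel functions of $y$.

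The quantity we shall estimate is the diameter
$$d_{s,k}(y)=\max\{|c_{s,k}-c'_{s,k}|: c,c'\in C_{s\bar P}(y)\}.$$
Since $d_{s,k}(sy)=d_{e,k}(y)$, its mean $\delta_k=\Eb\, d_{s,k}\in[0,2N]$ does not depend on $s$.

\begin{lemma} \label{L-key}
For every $k\in[n]$ we have $\delta_k\le\sum_{m\in[n]}Q_{km}\delta_m$.
\end{lemma}

The theorem follows at once from this lemma.

\begin{proof}[Proof of Theorem~\ref{T-injective}]
Iterating Lemma~\ref{L-key}, the column vector $\delta=(\delta_k)$ satisfies $0\le\delta\le Q^l\delta$ for all $l$. So $\delta=0$ by Lemma~\ref{L-invertible}, and for almost every $y$ all the $d_{s,k}(y)$ vanish. For such $y$ and any $c\in C_\Gamma(y)$, both $c$ and $0$ lie in $C_{s\bar P}(y)$, whence $c_{s,k}=0$ for all $s$ and $k$. Therefore $\nu^\Gamma(B)=0$.

The set $B$ is invariant, $\sigma$-compact, and a union of fibers of $\phi$. Hence $X_0=\phi(Y)\setminus\phi(B)$ is an invariant Borel set with preimage $Y\setminus B$. Since $\phi$ is a closed map, so is the continuous bijection $Y\setminus B\to X_0$. It is therefore a homeomorphism, and it gives the required isomorphism.
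\end{proof}

For the lemma we need Hermite's identity: for integers $q\ge1$ and $r$,
\begin{equation} \label{E-Hermite}
\sum_{i=0}^{q-1}\Big\lfloor\frac{i+r}{q}\Big\rfloor=r.
\end{equation}
Indeed, both sides vanish at $r=0$, and both increase by $1$ when $r$ does.

\begin{proof}[Proof of Lemma~\ref{L-key}]
Let $\alpha(y)$ and $\beta(y)$ be the least and greatest values of the integer $(cg^*)_{e,k}$ as $c$ ranges over $C_P(y)$. For $a\in P$ we have $C_P(y)\subseteq C_{a\bar P}(y)$, so \eqref{E-product} gives
\begin{equation} \label{E-in}
\beta(y)-\alpha(y)\le\sum_{m\in[n]}\sum_{a\in P}|g^{(km)}_a|\,d_{a,m}(y).
\end{equation}

Any $c\in C_{\bar P}(y)$ lies in $C_P(y)$ and satisfies
$$0\le y_{e,k}+(cg^*)_{e,k}-M_kc_{e,k}<M_k,$$
that is, $c_{e,k}=\lfloor(y_{e,k}+(cg^*)_{e,k})/M_k\rfloor$. Hence
\begin{equation} \label{E-out}
d_{e,k}(y)\le\Big\lfloor\frac{y_{e,k}+\beta(y)}{M_k}\Big\rfloor-\Big\lfloor\frac{y_{e,k}+\alpha(y)}{M_k}\Big\rfloor.
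\end{equation}

The functions $\alpha$ and $\beta$ depend only on $y|_P$, and $e\notin P$. So the digit $y_{e,k}$, which is uniform on $\{0,\dots,M_k-1\}$, is independent of $(\alpha,\beta)$. Averaging \eqref{E-out} over this digit by \eqref{E-Hermite}, and then using \eqref{E-in}, we get
\[
\delta_k\le\frac{\Eb(\beta-\alpha)}{M_k}\le\sum_{m\in[n]}Q_{km}\delta_m. \qedhere
\]
\end{proof}

\begin{remark}
Here and in the next section, the row or column inequalities are used only through Lemma~\ref{L-invertible}. The theorem and its corollaries thus remain true if these inequalities are replaced by the assumption that all $M_k$ are nonzero and $Q$ has spectral radius less than $1$.
\end{remark}

\section{Haar measure} \label{S-Haar}

The next proposition and its proof are due to Hayes \cite{Hayes21} for $n=1$, and the matrix version is \cite[Proposition 5.1]{LL}. We reproduce the argument so that the corollaries are proved in full. The normalization and notation of Section~\ref{S-Bernoulli} remain in force.

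\begin{proposition} \label{P-Haar}
If $\nu$ is uniform on $S_f$, then $\phi_*\nu^\Gamma=\mu_{X_f}$.
\end{proposition}

\begin{proof}
It suffices to show that every nontrivial character of $X_f$ has integral $0$ against $\phi_*\nu^\Gamma$. Such a character is given by some $h\in(\Zb\Gamma)^n\setminus(\Zb\Gamma)^nf$. The array $w=hf^{-1}$ is summable, so only finitely many of its coordinates exceed $1/2$ in absolute value. Subtracting from $h$ a suitable element of $(\Zb\Gamma)^nf$, which does not change the character, we may assume that $\|w\|_\infty\le1/2$. By \eqref{E-product},
\begin{equation} \label{E-character}
\exp\big(2\pi i\langle\phi(y),h\rangle\big)=\exp\Big(2\pi i\sum_{t,m}y_{t,m}w_{t,m}\Big).
\end{equation}

The set $T=\{t\in\Gamma: h_t\neq0\}$ is finite and nonempty, and the relation $s\in tP$ is transitive and irreflexive. So there is some $s\in T\setminus TP$. Choose $k$ with $h_{s,k}\neq0$. By Lemma~\ref{L-invertible} the entries of $f^{-1}-M^{-1}$ are supported in $P$, whence $w_{s,k}=h_{s,k}/M_k$. As $0<|w_{s,k}|\le1/2$, the number $\zeta=\exp(2\pi iw_{s,k})$ is an $M_k$-th root of unity other than $1$, and $\Eb\,\zeta^{y_{s,k}}=0$. The function \eqref{E-character} is $\zeta^{y_{s,k}}$ times a function of the other coordinates of $y$. These are independent of $y_{s,k}$ because $\nu$ is uniform, so the integral of \eqref{E-character} is $0$.
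\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C-Bernoulli} and \ref{C-almost}]
By Proposition~\ref{P-Haar} and the proof of Theorem~\ref{T-injective}, $\phi$ restricts to an equivariant measure-preserving homeomorphism between the conull sets $Y\setminus B$ and $X_0=\phi(Y)\setminus\phi(B)$. Both are $G_\delta$ sets, as $\phi(Y)$ is compact and $B$ is $\sigma$-compact. Both are dense, as $\nu^\Gamma$ and $\mu_{X_f}$ have full support. This proves Corollary~\ref{C-Bernoulli}.

For Corollary~\ref{C-almost}, identify $S_h$ with $S_f$ by a bijection, and intersect the two conull $G_\delta$ subsets of $Y$ obtained from $f$ and $h$. The images of the intersection in $X_f$ and $X_h$ are invariant conull $G_\delta$ sets, hence residual, and $\phi_h\circ\phi_f^{-1}$ is the required homeomorphism between them.
\end{proof}

\end{document}
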